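\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Blow-up for 2-D inhomogeneous Navier-Stokes system]
{On the finite time blow-up of 2-D density-dependent Navier-Stokes system with variable viscosity and an oblique slip condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the unforced 2-D incompressible inhomogeneous Navier-Stokes system with density-dependent viscosity in the half plane. The wall is impermeable and free of tangential stress, and the stress law contains a constant odd viscosity $\sigma$. This constant changes neither the equations, nor their scaling, nor the energy identity. It appears only in the boundary condition. For every $\sigma\neq0$, however small, and every nonconstant smooth viscosity law, we construct smooth data, arbitrarily close to a state of rest in $L^\infty\times H^1$, whose strong solution blows up in finite time. The occurrence of blow-up is stable under perturbation of the data. We also show that small solutions are global when the viscosity is constant, and we prove a lower bound for the lifespan which has the same form as the upper bound in our examples. The case $\sigma=0$ and the problem without boundary are not settled here.
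\end{abstract}

\noindent{\sl Keywords:} Inhomogeneous Navier-Stokes system, variable viscosity, finite time blow-up, odd viscosity

\smallskip
\noindent{\sl AMS Subject Classification (2020):} 35Q30, 35B44, 76D03

\section{Introduction}

This paper is concerned with the formation of singularities for the following system in the half plane $\Om=\{x\in\R^2: x_2>0\}$:
\begin{equation}\label{1.1}
\left\{\begin{array}{l}
\p_t\rho+\dv(\rho u)=0,\qquad (t,x)\in\R^+\times\Om,\\
\p_t(\rho u)+\dv(\rho u\otimes u)-\dv\bigl(2\mu(\rho)d(u)\bigr)+\na\Pi=0,\\
\dv u=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{array}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the pressure $\Pi$. We write $d(u)$ for the symmetric part of $\na u$, and the viscosity law $\mu$ is smooth and positive. On the wall we impose
\begin{equation}\label{1.2}
u_2=0,\qquad \mu(\rho)\p_2u_1+\sigma\p_1u_1=0\qquad\text{on }\p\Om,
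\end{equation}
where $\sigma$ is a real constant.

For $\sigma=0$, \eqref{1.2} is the perfect slip condition. For general $\sigma$ it arises as follows. In the plane, a symmetric, linear and rotation invariant viscous stress for an incompressible fluid has two coefficients \cite{Av}:
\begin{equation}\label{1.3}
S_m(u)=2m\,d(u)+\sigma Jd(u),\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
Here $m=\mu(\rho)$ is the shear viscosity and $\sigma/2$ is the odd, or Hall, viscosity. Since $\dv(Jd(u))=-\frac12\na\curl u$, a constant odd viscosity is absorbed by the pressure and is felt only through stress boundary conditions \cite{GA}. Condition \eqref{1.2} says that the wall is impermeable and that the tangential stress vanishes on it. The boundary term $\sigma\int u_1\p_1u_1\,dx_1$ is zero, so for every $\sigma$ one has the usual identity
\begin{equation}\label{1.4}
\frac12\frac d{dt}\int_\Om\rho|u|^2\,dx+2\int_\Om\mu(\rho)|d(u)|^2\,dx=0 .
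\end{equation}
The scaling $(\rho,u)\mapsto(\rho(\ell^2t,\ell x),\ell u(\ell^2t,\ell x))$ is also preserved. We refer to \cite{FGS,Zi} for the analysis of fluids whose odd viscosity depends on the density.

For constant $\mu$, two-dimensional solutions of \eqref{1.1} with the no-slip condition or without boundary are globally regular. This goes back to Ladyzhenskaya and Solonnikov \cite{LS}; see \cite{PZZ,DM} for rough densities. For variable $\mu$, Lions \cite{Li} constructed global weak solutions and asked whether they are regular and unique in two dimensions. Desjardins \cite{De} propagated the $H^1$ norm of $u$ when $\mu(\rho_0)$ is uniformly close to a constant, and Cho and Kim \cite{CK} obtained local strong solutions. Our starting point is the following result of Abidi and Zhang \cite{AZ}.

\begin{thm}[\cite{AZ}]\label{thmAZ}
Let $0<s<\frac12$ and $2<r<\frac2{1-2s}$. Let $u_0\in \dot H^{-2s}\cap H^1(\R^2)$ be solenoidal, and let $\rho_0-1\in L^2\cap L^\infty\cap\dot W^{1,r}(\R^2)$ with $\inf\rho_0>0$. Suppose that $\|\mu(\rho_0)-1\|_{L^\infty}$ is below a threshold which depends on the size of the data, including a H\"older norm of $\rho_0$. Then \eqref{1.1} has a unique global solution in $\R^2$, and $\na u\in L^1(\R^+;L^\infty)$.
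\end{thm}

Other global results are due to Huang and Wang \cite{HW}, Paicu and Zhang \cite{PZ}, Gancedo and Garc\'ia-Ju\'arez \cite{GG}, and Liao and Zimmermann \cite{LZ}. Each has a smallness condition that involves some derivative of the viscosity or of the interface. Under a universal smallness condition, Peng and Wang \cite{PW} recently obtained $L^p$ bounds on $\na u$ for finite $p$ only. Global regularity for all data is known when the viscous term is replaced by $\na^\perp(\mu(\rho)\curl u)$, with the appropriate sign \cite{Zh,YZZ}. In the other direction, Deng, Luo, Shao and Yin \cite{DLSY} have announced finite time blow-up for the 2-D inhomogeneous Euler equations. To our knowledge, the literature contains no example of blow-up from smooth data for \eqref{1.1} in a smooth plane domain, under any boundary condition for which \eqref{1.4} holds.

From now on we normalize $\mu(1)=1$.

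\smallskip
\noindent{\bf Notations:} Let $V$ be the space of solenoidal fields $v\in H^1(\Om)$ with $v_2=0$ on $\p\Om$, and let $\PP$ be the Leray projector. We call $(\rho_0,u_0)$ \emph{admissible} if $\rho_0-1\in L^4\cap W^{1,\infty}$, $u_0\in V\cap H^2$, and \eqref{1.2} holds. We then set
$$A(\rho_0,u_0)=\|u_0\|_{L^2}+\bigl\|\PP\dv\bigl(2\mu(\rho_0)d(u_0)\bigr)\bigr\|_{L^2}.$$
A \emph{strong solution} on $[0,T]$ is a solution of \eqref{1.1}--\eqref{1.2} with
$$\rho\in W^{1,\infty}((0,T)\times\Om),\quad u\in L^\infty_T(H^2)\cap L^2_T(W^{2,4}),\quad \p_tu\in C([0,T];L^2)\cap L^2_T(V).$$
We show in Section \ref{sec4} that there is $\eta_0>0$, depending only on $\mu$ and $|\sigma|$, such that every admissible datum with
\begin{equation}\label{1.5}
\|\rho_0-1\|_{L^4\cap L^\infty}+A(\rho_0,u_0)\le\eta_0
\end{equation}
has a unique maximal strong solution. Its lifespan is denoted by $T^*$.

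\smallskip
Our main result is the following.

\begin{thm}\label{thm1}
Let $\sigma\neq0$, and assume that $\mu$ is not constant on any neighborhood of $1$. For every $\eta\in(0,\eta_0)$ there is an admissible datum with $\rho_0-1\in C_c^\infty(\overline\Om)$, $u_0\in\bigcap_kH^k(\Om)$ and
\begin{equation}\label{1.6}
\|\rho_0-1\|_{L^1\cap L^\infty}+\|u_0\|_{H^1\cap W^{1,4}}+A(\rho_0,u_0)\le\eta,
\end{equation}
such that $T^*\le\eta$. The solution stays bounded in $H^1\cap W^{1,4}$ up to $T^*$, while
\begin{equation}\label{1.7}
\int_0^{T^*}\|\na u\|_{L^\infty}\,dt=\infty,\qquad \limsup_{t\to T^*}\|\na\rho(t)\|_{L^r}=\infty\quad\text{for all }r\in(2,4]\cup\{\infty\}.
\end{equation}
The bound $T^*\le\eta$ and \eqref{1.7} hold for all admissible data in a neighborhood of $(\rho_0,u_0)$ in the norm of $(L^4\cap W^{1,\infty})\times H^2$.
\end{thm}

\begin{rmk}
Any nonconstant law $\mu$ is nonconstant near some $\bar\rho>0$. A change of units reduces to $\bar\rho=\mu(\bar\rho)=1$, and replaces $\sigma$ by $\sigma/\mu(\bar\rho)$. So Theorem \ref{thm1} covers every nonconstant smooth law. For \eqref{1.1}--\eqref{1.2} with $\sigma\ne0$, it shows that no smallness of $\mu(\rho_0)-1$ in $L^\infty$ and of $u_0$ in $H^1$ can by itself give global regularity. The threshold has to depend on the regularity of $\rho_0$, as it does in Theorem \ref{thmAZ}.
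\end{rmk}

\begin{rmk}
We do not answer the question of Lions in the whole plane, on the torus, or for the no-slip condition, and our proof gives nothing for $\sigma=0$. The theorem does show that global regularity with perfect slip, if true, is destroyed by an arbitrarily small perturbation of the boundary condition that preserves energy and scaling.
\end{rmk}

The boundary condition alone does not produce the singularity, as our second result shows.

\begin{thm}\label{thm2}
Let $\sigma\in\R$, and let $(\rho_0,u_0)$ be admissible and satisfy \eqref{1.5}. If $\mu(\rho_0)\equiv1$, then $T^*=\infty$. In general, with $\bar\e=\|\mu(\rho_0)-1\|_{L^\infty}$,
\begin{equation}\label{1.8}
T^*\ge c\,A(\rho_0,u_0)^{-2}\bigl(1+\|\na\mu(\rho_0)\|_{L^\infty}\bigr)^{-C\bar\e}.
\end{equation}
\end{thm}

\begin{rmk}\label{rmk3}
The data of Theorem \ref{thm1} come in families along which $\bar\e$ is fixed, $A(\rho_0,u_0)$ is bounded, $\|\na\mu(\rho_0)\|_{L^\infty}\to\infty$, and $T^*\le K\|\na\mu(\rho_0)\|_{L^\infty}^{-c\bar\e}$. Here $c>0$ depends only on $\sigma$, and $K$ is constant along the family. Thus the dependence on $\na\mu(\rho_0)$ in \eqref{1.8} is optimal up to the value of $C$.
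\end{rmk}

\noindent{\bf Scheme of the proof and organization of the paper.}
The linear fields that satisfy \eqref{1.2} with $\mu=1$ are the multiples of one hyperbolic flow. It brings fluid toward the origin along the wall and ejects it along the ray $x_1=\sigma x_2/2$. Suppose that the viscosity equals $1$ on the left of this ray and $1+\e$ on its right, outside a core of size $\la$. We show that the strain rate at distance $r\ge\la$ is then amplified roughly like $r^{-\gamma}$, where
\begin{equation}\label{1.9}
\gamma=-\frac{4\e\sigma}{\pi(4+\sigma^2)} .
\end{equation}
The flow preserves this arrangement and shrinks the core. When $\gamma>0$ we obtain $\la'\lesssim-\la^{1-\gamma/2}$, and the core disappears in finite time. Nothing about the density inside the core is used, apart from its bounds.

In Section \ref{sec2} we bound the inertial term in $L^\infty_t(L^2)$, independently of $\na\rho$. In Section \ref{sec3} we prove the amplification for the stationary Stokes system. Section \ref{sec4} contains the local theory and a blow-up criterion. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec5} and \ref{sec6}. The linear estimates are collected in the Appendix.

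Several ideas come from earlier work. A hyperbolic point on the boundary was used to create small scales by Kiselev and \v Sver\'ak \cite{KS}, and to close a gap in finite time by Kiselev, Ryzhik, Yao and Zlato\v s \cite{KRYZ}. That rough coefficients can produce unbounded gradients is classical \cite{Me}; see \cite{HL} for the Stokes system. We measure the strain rate by pairing with a singular solution of the adjoint problem, in the manner of Maz'ya and Plamenevskii \cite{MP}, and we control the remainder by a Campanato iteration \cite{Ca}. Section \ref{sec2} adapts the estimate of Hoff \cite{Ho} for the material derivative, with the pressure handled as in \cite{LSZ,PW}.

\medskip
\noindent{\bf Notations:} Constants $C,c$ depend only on $|\sigma|$ and $\mu$, and in Section \ref{sec3} and the Appendix only on $|\sigma|$. We write $B_r=\{x\in\Om:|x|<r\}$, $(\na v)_{ij}=\p_jv_i$, $\na^\perp=(\p_2,-\p_1)$ and $\dot u=\p_tu+u\cdot\na u$. We fix a smooth nonincreasing function $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, and put $\chi_r(x)=\chi(|x|/r)$. With $S_m$ as in \eqref{1.3}, let
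$$a_m(v,\phi)=\int_\Om S_m(v):\na\phi\,dx .$$
For $v\in V$ one has $a_m(v,v)=2\int m|d(v)|^2$ and $2\int|d(v)|^2=\int|\na v|^2$. We shall often refer to the Stokes problem
\begin{equation}\label{1.10}
v\in V,\qquad a_m(v,\phi)=\int_\Om(G:\na\phi-f\cdot\phi)\,dx\quad\text{for all }\phi\in V .
\end{equation}
At each time, a strong solution solves \eqref{1.10} with $m=\mu(\rho)$, $G=0$ and $f=\rho\dot u$.

\section{Basic Estimates}\label{sec2}

The estimate of this section uses no derivative of the density. We always take $\eta_0$ so small that $\frac12\le\rho_0\le2$ and $\|\mu(\rho_0)-1\|_{L^\infty}\le\min(c_0/4,1/2)$, where $c_0$ is the constant of Lemma \ref{lemA2}.

\begin{prop}\label{prop2}
If $\eta_0$ is small enough, every strong solution on $[0,T]$ whose datum satisfies \eqref{1.5} obeys
\begin{equation}\label{2.1}
\|u\|_{L^\infty_T(H^1\cap W^{1,4})}+\|\dot u\|_{L^\infty_T(L^2)}+\|\na u\|_{L^2_T(L^2)}+\|\dot u\|_{L^2_T(H^1)}\le CA(\rho_0,u_0).
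\end{equation}
\end{prop}

\begin{proof}
The norms $\|\rho-1\|_{L^q}$ are conserved. Put $m=\mu(\rho)$ and
$$N=\|u\|_{L^2}+\|\dot u\|_{L^2},\qquad W=\|\na u\|_{L^2}+\|\dot u\|_{L^2}.$$
These are continuous functions of time. Taking $\phi=u$ in \eqref{1.10} and using \eqref{A2}, we find
\begin{equation}\label{2.2}
W\le CN,\qquad \|\na u\|_{L^4}\le CW,\qquad \|u\|_{L^\infty}\le CN .
\end{equation}
The same argument with $f=\PP\dv(2\mu(\rho_0)d(u_0))$ gives $\|u_0\|_{H^1\cap W^{1,4}}\le CA(\rho_0,u_0)$. Testing the equation at $t=0$ with $\p_tu(0)$ then yields $N(0)\le CA(\rho_0,u_0)$. In the rest of the proof we work on a time interval where $N\le1$.

Let $P=\Pi-\frac\sigma2\curl u$. After the reflection described in the Appendix,
$$\na P=(I-\PP)\dv S_m(u)-(I-\PP)\bigl(u\cdot\na u+(\rho-1)\dot u\bigr)\quad\text{in }\R^2 .$$
The last term belongs to $L^{4/3}$. By the Sobolev inequality we may normalize $P$ so that it is continuous in time with values in $L^4$, and
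$$\|P\|_{L^4}\le C\bigl(\|\na u\|_{L^4}+\|u\|_{L^2}\|\na u\|_{L^4}+\|\rho_0-1\|_{L^4}\|\dot u\|_{L^2}\bigr)\le CW .$$
For all $\phi\in H^1$ with $\phi_2|_{\p\Om}=0$ and $\dv\phi\in L^{4/3}$ we have
\begin{equation}\label{2.3}
\int_\Om\bigl(\rho\dot u\cdot\phi+S_m(u):\na\phi-P\dv\phi\bigr)dx=0 .
\end{equation}
The wall is flat, so $\dot u_2=0$ on it. Also $\dv\dot u=\tr(\na u)^2$. Set $\mathcal I=\int P\tr(\na u)^2\,dx$, so that $|\mathcal I|\le CW^3$. Choosing $\phi=\dot u$ in \eqref{2.3} gives
\begin{equation}\label{2.4}
\|\dot u\|_{L^2}^2\le C\|\na u\|_{L^2}\|\na\dot u\|_{L^2}+CW^3 .
\end{equation}

Next we differentiate \eqref{2.3} along the flow and take $\phi=\dot u$. With $D_t=\p_t+u\cdot\na$ we have $D_t\rho=D_tm=0$ and $D_t\na u=\na\dot u-(\na u)^2$. A traceless $2\times2$ matrix has a traceless cube, hence $D_t\tr(\na u)^2=2\tr(\na u\na\dot u)$. Consequently
$$\int D_tP\,\dv\dot u\,dx=\frac{d\mathcal I}{dt}-2\int P\tr(\na u\na\dot u)\,dx,$$
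and we obtain
\begin{equation}\label{2.5}
\frac d{dt}\Bigl(\frac12\int\rho|\dot u|^2dx-\mathcal I\Bigr)+a_m(\dot u,\dot u)\le C\int(|\na u|+|P|)|\na u||\na\dot u|\,dx .
\end{equation}

To justify \eqref{2.5}, let $X$ be the flow of $u$, which is bi-Lipschitz and preserves area. Put $v=u\circ X$ and $B=(\na X)^{-1}$. Write \eqref{2.3} in Lagrangian coordinates, apply the time difference quotient $\delta_h$, and test with $\delta_hv$. We have $\na\p_tv,\p_t^2B\in L^2_T(L^2)$ and $\na v,\p_tB\in C([0,T];L^4)$. So every term converges as $h\to0$, except possibly the integral of $\delta_h(P\circ X)Q_h$, where
$$Q_h=\tr\bigl(\na\delta_hv(t)\,B(t)\bigr)=-\tr\bigl(\na v(t+h)\,\delta_hB(t)\bigr).$$
The second expression shows that $Q_h\to\tr(\na u)^2\circ X$ in $H^1_t(L^{4/3})$. An integration by parts in time therefore gives the limit of this term as well.

For any field $v\in H^1$ one has $Jd(v):\na v=\frac12\dv v\,\curl v$. If $v_2=0$ on the wall, then also $2\int|d(v)|^2\ge\int|\na v|^2$. It follows that
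$$a_m(\dot u,\dot u)\ge\tfrac12\|\na\dot u\|_{L^2}^2-C\|\na u\|_{L^4}^2\|\na\dot u\|_{L^2}.$$
We add \eqref{1.4} to \eqref{2.5}. With $\mathcal E=\frac12\int\rho(|u|^2+|\dot u|^2)\,dx-\mathcal I$, this leads to
$$\mathcal E'+c\bigl(\|\na u\|_{L^2}^2+\|\na\dot u\|_{L^2}^2\bigr)\le CW^4 .$$
As long as $N$ is below a small constant, $\mathcal E$ is comparable to $N^2$, and \eqref{2.4} gives $W^2\le C(\|\na u\|_{L^2}^2+\|\na\dot u\|_{L^2}^2)$. Hence $\mathcal E'+c(W^2+\|\na\dot u\|_{L^2}^2)\le0$. A continuity argument and \eqref{2.2} now prove \eqref{2.1}.
\end{proof}

\section{The lower bound for the strain rate at small scales}\label{sec3}

In this section time is frozen. We use the notation
$$M=\begin{pmatrix}-1&\sigma\\0&1\end{pmatrix},\qquad \xi(x)=x_1-\frac\sigma2x_2,\qquad m_*=1+\e\,\mathbf 1_{\{\xi>0\}} .$$
The field $Mx$ is solenoidal and satisfies \eqref{1.2} with $\mu=1$. Moreover
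\begin{equation}\label{3.1}
\xi(Mx)=-\xi(x),\qquad (Mx)_2=x_2 .
\end{equation}
In polar coordinates $(r,\theta)$, the set $\{\xi>0\}$ is the sector $0<\theta<\theta_0$ with $\cot\theta_0=\sigma/2$.

We first define a strain rate at each scale. For solenoidal $u$ and $v$ we have $S_1(u):\na v=\na u:S^\sharp(v)$, where $S^\sharp(v)=2d(v)-\sigma Jd(v)$. Let
$$\psi^\sharp=\sin2\theta-\sigma\sin^2\theta,\qquad \Theta=\p_\theta\psi^\sharp=2\cos2\theta-\sigma\sin2\theta,\qquad v^\sharp=\na^\perp\psi^\sharp=\frac{\Theta}{r}e_r .$$
In the frame $(e_r,e_\theta)$ we compute
\begin{equation}\label{3.2}
d(v^\sharp)_{rr}=-\frac\Theta{r^2},\quad d(v^\sharp)_{r\theta}=\frac{\Theta'}{2r^2},\quad d(Mx)_{rr}=-\frac\Theta2,\quad d(Mx)_{r\theta}=-\frac{\Theta'}4 ,
\end{equation}
and
$$\Sigma:=S^\sharp(v^\sharp)-\frac{(4+\sigma^2)\cos2\theta}{r^2}I=-\frac{4+\sigma^2}{r^2}\begin{pmatrix}2\cos2\theta&\sin2\theta\\ \sin2\theta&0\end{pmatrix}.$$
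One checks directly that $\dv\Sigma=0$ in $\Om$, and that $\Sigma e_2=0$ on $\p\Om\setminus\{0\}$. For a smooth radial function $\zeta$ whose gradient has compact support away from the origin, put
$$L(u,\zeta)=\int_\Om\Bigl(\na u:\bigl[S^\sharp(\na^\perp(\zeta\psi^\sharp))-\zeta S^\sharp(v^\sharp)\bigr]-u\cdot\Sigma\na\zeta\Bigr)dx .$$
The integrand vanishes outside the support of $\na\zeta$. If $\zeta$ itself has compact support away from the origin, then $\na^\perp(\zeta\psi^\sharp)\in V$, and an integration by parts gives
\begin{equation}\label{3.3}
a_1\bigl(u,\na^\perp(\zeta\psi^\sharp)\bigr)=L(u,\zeta)\quad\text{for solenoidal }u .
\end{equation}
We define the strain rate and the excess at scale $r$ by
$$\La_r(u)=\frac{L(u,\chi_r)}{\pi(4+\sigma^2)},\qquad E_r(u)=r^{-1/2}\|\na u-\La_r(u)M\|_{L^4(B_r)} .$$

\begin{lem}\label{lem31}
One has $\La_r(Mx)=1$ and $|\La_r(u)|\le Cr^{-1}\|\na u\|_{L^2(B_r)}$. Furthermore
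\begin{gather}
E_r(u)\le Cr^{-1/2}\|\na u-sM\|_{L^4(B_r)}\quad\text{for all }s\in\R,\label{3.4}\\
|\La_r(u)|\le C(r)\|u\|_{L^2}^{1/2}\|u\|_{H^1}^{1/2}.\label{3.5}
\end{gather}
\end{lem}

\begin{proof}
If $u$ is constant, then $L(u,\chi_r)$ is independent of $r$ by \eqref{3.3}, and is proportional to $1/r$ by scaling. So it vanishes, and the bound on $\La_r$ follows from the Poincar\'e inequality. An integration by parts and the trace inequality give \eqref{3.5}.

Now let $u=Mx$. Its polar components are $-r\Theta/2$ and $r\psi^\sharp$. The second term in $L(u,\chi_r)$ therefore equals
$$(4+\sigma^2)\int_0^\pi(\Theta\cos2\theta-\psi^\sharp\sin2\theta)\,d\theta=\frac\pi2(4+\sigma^2).$$
The stress $S=S_1(Mx)=\frac{4+\sigma^2}2\operatorname{diag}(-1,1)$ is constant. For small $\tau$, the first term equals
$$\int_{\Om\setminus B_\tau}S:\na\na^\perp(\chi_r\psi^\sharp)\,dx-\int_{\Om\setminus B_\tau}\chi_r\,S:\na v^\sharp\,dx .$$
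By the divergence theorem, the first of these integrals is $\frac{4+\sigma^2}2\int_0^\pi\Theta\cos2\theta\,d\theta=\frac\pi2(4+\sigma^2)$. The second is zero, because $\int_0^\pi(\Theta\cos2\theta+\frac12\Theta'\sin2\theta)\,d\theta=0$. Thus $\La_r(Mx)=1$. Finally \eqref{3.4} follows by applying the bound on $\La_r$ to $u-sMx$.
\end{proof}

In the next two statements, $u$ solves \eqref{1.10} with $G=0$ and $f\in L^2$, and
$$\|m-1\|_{L^\infty}\le2|\e| .$$
We write $F_r=\|f\|_{L^2(B_r)}$ and drop $u$ from $\La_r(u)$ and $E_r(u)$. The number $\gamma$ is defined by \eqref{1.9}.

\begin{lem}\label{lem32}
There is $\kappa\in(0,\frac12)$, depending only on $|\sigma|$, such that for small $|\e|$ and all $r>0$,
\begin{gather}
E_{\kappa r}\le\tfrac12E_r+C\bigl(|\e||\La_r|+F_r\bigr),\label{3.6}\\
\Bigl|\La_{\kappa r}-\Bigl(1+\gamma\log\frac1\kappa\Bigr)\La_r\Bigr|\le C\Bigl(|\e|E_r+F_r+\frac{|\La_r|}{r^2}\int_{B_r}|m-m_*|\,dx\Bigr).\label{3.7}
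\end{gather}
\end{lem}

\begin{proof}
If $\phi\in V$ vanishes outside $B_r$, the Sobolev inequality gives $|\int f\cdot\phi|\le CF_r\|\na\phi\|_{L^1}$. By the Hahn-Banach theorem there is $G'$, supported in $B_r$, with $\|G'\|_{L^\infty}\le CF_r$ and $-\int f\cdot\phi=\int G':\na\phi$ for all such $\phi$. Let $z$ be the solution given by Lemma \ref{lemA1} for the datum $G'-2(m-1)d(u)\mathbf 1_{B_r}$. Then
$$Z:=r^{-1/2}\|\na z\|_{L^4}\le C\bigl(|\e|(E_r+|\La_r|)+F_r\bigr).$$
The field $h=u-z-\La_rMx$ solves the homogeneous problem in $B_r$. By Lemma \ref{lemA3}, $|\na^2h|\le Cr^{-1}(E_r+Z)$ in $B_{r/2}$, and $h$ satisfies \eqref{1.2} with $\mu=1$. Together with $\dv h=0$, this forces $\na h(0)$ to be a multiple of $M$. Hence \eqref{3.4} gives
$$E_{\kappa r}\le C\kappa(E_r+Z)+C\kappa^{-1/2}Z\qquad\text{for }0<\kappa<\tfrac12 .$$
We fix $\kappa$ with $C\kappa\le\frac14$. For small $|\e|$, this proves \eqref{3.6}.

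Now let $\zeta=\chi_r-\chi_{\kappa r}$ and $\phi=\na^\perp(\zeta\psi^\sharp)$. This field is supported in $\overline{B_r}$, and $r|\phi|+r^2|\na\phi|\le C$. By \eqref{3.3} and \eqref{1.10},
$$\pi(4+\sigma^2)(\La_{\kappa r}-\La_r)=-a_1(u,\phi)=2\int(m-1)d(u):d(\phi)\,dx+\int f\cdot\phi\,dx .$$
Up to an error bounded by the right side of \eqref{3.7}, this equals
$$2\e\La_r\int_{\{\xi>0\}}d(Mx):d(\phi)\,dx .$$
In the last integral, the terms in which a derivative falls on $\chi_r$ cancel those in which it falls on $\chi_{\kappa r}$, by scaling. Using \eqref{3.2} and $\Theta''=-4\Theta$, we are left with
$$\int_0^\infty\zeta(s)\frac{ds}s\int_0^{\theta_0}\Bigl(\Theta^2-\frac{\Theta'^2}4\Bigr)d\theta=-\frac14\log\frac1\kappa\,\bigl[\Theta\Theta'\bigr]_0^{\theta_0}.$$
We have $\Theta(0)=2$, $\Theta(\theta_0)=-2$ and $\Theta'(0)=\Theta'(\theta_0)=-2\sigma$. So the integral is $-2\sigma\log\frac1\kappa$, and \eqref{3.7} follows from \eqref{1.9}.
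\end{proof}

Iterating Lemma \ref{lem32} gives the main estimate of the paper.

\begin{prop}\label{prop3}
Let $\sigma\neq0$. There are constants $\delta\in(0,\frac1{4+|\sigma|})$ and $\e_1>0$, depending only on $|\sigma|$, with the following property. Assume that $|\e|\le\e_1$ and $\e\sigma<0$, and that for some $R>0$ and $0<\la\le\delta R$,
\begin{gather}
\La_R>0,\qquad E_R\le|\e|^{1/2}\La_R,\qquad F_R\le\e^2\La_R,\label{3.8}\\
\int_{B_r}|m-m_*|\,dx\le20\,\delta|\e|r^2\quad\text{for all }r\in[\la/\delta,R].\label{3.9}
\end{gather}
Then:
\begin{enumerate}
\item[(i)] $\La_{\kappa r}\ge\kappa^{-\gamma/2}\La_r>0$ whenever $r=\kappa^jR\ge\la/\delta$ with $j\in\{0,1,2,\dots\}$;
\item[(ii)] for each $x\in\overline\Om$ with $\delta\la\le|x|\le R$ there is a number $\La\ge\frac14\La_R(R/|x|)^{\gamma/2}$ such that
$$|u(x)-u(0)-\La Mx|\le\tfrac12\delta^3\La|x| .$$
\end{enumerate}
\end{prop}

\begin{proof}
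Here $\gamma$ is a fixed positive multiple of $|\e|$. We prove by induction on $j$ that, for $r=\kappa^jR\ge\delta\la$,
\begin{equation}\label{3.10}
\La_r\ge\tfrac12\La_R(R/r)^{\gamma/2},\qquad E_r\le|\e|^{1/2}\La_r .
\end{equation}
Suppose that \eqref{3.10} holds at scale $r$. Then $F_r\le2\e^2\La_r$. Since $|m-m_*|\le3|\e|$, \eqref{3.7} gives
\begin{equation}\label{3.11}
|\La_{\kappa r}-\La_r|\le C|\e|\La_r .
\end{equation}
By \eqref{3.6} and \eqref{3.11}, for small $\e_1$,
$$E_{\kappa r}\le\bigl(\tfrac12|\e|^{1/2}+C|\e|\bigr)\La_r\le|\e|^{1/2}\La_{\kappa r}.$$
If $r\ge\la/\delta$, we may also use \eqref{3.9}, and we get
$$\La_{\kappa r}\ge\Bigl(1+\gamma\log\frac1\kappa-C|\e|\bigl(\delta+|\e|^{1/2}\bigr)\Bigr)\La_r\ge\kappa^{-\gamma/2}\La_r ,$$
provided that $\delta$ and then $\e_1$ are chosen small. This is (i).

The number of scales $\kappa^jR$ in $[\delta\la,\la/\delta)$ is bounded in terms of $\delta$ and $\kappa$. By \eqref{3.11}, each of them changes $\La_r\,r^{\gamma/2}$ by a factor $1+O(\e)$. After reducing $\e_1$, the product of these factors is at least $\frac12$. This closes the induction.

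For (ii), take $r=\kappa^jR$ with $\kappa r<|x|\le r$, and let $\La=\La_r$. Morrey's inequality gives
$$|u(x)-u(0)-\La Mx|\le CrE_r\le C\kappa^{-1}|\e|^{1/2}\La|x| .$$
We conclude by \eqref{3.10}, taking $\e_1$ so small that $C\kappa^{-1}\e_1^{1/2}\le\frac12\delta^3$ and $\kappa^{\gamma/2}\ge\frac12$.
\end{proof}

\section{The blow-up criterion of \eqref{1.1}}\label{sec4}

The local theory is close to that of \cite{CK}. We include the proof because the boundary condition is different.

\begin{thm}\label{thm4}
Every admissible datum satisfying \eqref{1.5} has a unique strong solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then \eqref{1.7} holds.
\end{thm}

\begin{proof}
For local existence we use only the smallness of $\|\rho_0-1\|_{L^\infty}$. Let $K$ denote constants that depend on $\|\na\rho_0\|_{L^\infty}$ and $\|u_0\|_{H^2}$. Let $\mathcal B$ be the set of $V$-valued functions $v$ with $v(0)=u_0$ and
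$$\|v\|_{L^\infty_T(H^2)\cap L^2_T(W^{2,4})}+\|\p_tv\|_{L^\infty_T(L^2)\cap L^2_T(H^1)}\le Q .$$
It is closed in $\mathcal X=L^\infty_T(L^2)\cap L^2_T(H^1)$. Given $v\in\mathcal B$, let $\rho$ be the transport of $\rho_0$ by $v$. We have $\|v(t)-u_0\|_{H^1}\le Q\sqrt T$ and $\|\na v\|_{L^1_T(L^\infty)}\le CQ\sqrt T$. Hence, by interpolation, if $T$ is small in terms of $Q$,
$$\|v(t)\|_{H^1\cap W^{1,4}}+\|\na\rho(t)\|_{L^\infty}+\|\p_t\rho(t)\|_{L^\infty}\le K .$$
The function $h=-\rho v\cdot\na v$ is then bounded by $K$ in $L^2\cap L^4$. Integrating by parts in the term $\rho v\cdot\na\p_tv$, we also get $\|\p_th\|_{V'}\le K(1+Q)$. We solve
$$\int\rho\,\p_tu\cdot\phi\,dx+a_{\mu(\rho)}(u,\phi)=\int h\cdot\phi\,dx\quad(\phi\in V),\qquad u(0)=u_0,$$
by Galerkin's method, with $u_0$ in the first Galerkin space. Since $u_0$ is admissible, the approximations satisfy $\|\p_tu(0)\|_{L^2}\le K$. Differentiating in time and testing with $\p_tu$ gives
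$$\frac d{dt}\int\rho|\p_tu|^2dx+c\|\na\p_tu\|_{L^2}^2\le K\bigl(\|\p_tu\|_{L^2}^2+\|\na u\|_{L^2}^2+(1+Q)^2\bigr).$$
For small $T$ this yields $\|\p_tu\|_{\mathcal X}\le K$. The differentiated equation shows that $\p_t(\rho\p_tu)\in L^2_T(V')$, whence $\p_tu\in C([0,T];L^2)$. Next, \eqref{A4} gives $\|u\|_{L^\infty_T(H^2)\cap L^2_T(W^{2,4})}\le K$. Therefore $v\mapsto u$ maps $\mathcal B$ into itself if $Q$ is large in terms of $K$ and $T$ is small. The same construction with $\rho=\rho_0$ and $h=0$ shows that $\mathcal B$ is not empty.

Let $\tilde v,\tilde\rho,\tilde u$ be the differences associated with two elements of $\mathcal B$. The transport equation gives $\|\tilde\rho\|_{L^\infty_T(L^4)}\le K\sqrt T\|\tilde v\|_{\mathcal X}$. The source term in the equation for $\tilde u$ is bounded in $V'$ by $K(1+Q)(\|\tilde\rho\|_{L^4}+\|\tilde v\|_{L^2})$. The energy estimate therefore gives
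$$\|\tilde u\|_{\mathcal X}\le K(1+Q)\sqrt T\,\|\tilde v\|_{\mathcal X}.$$
This proves existence and uniqueness on a time interval that depends only on $\|\na\rho_0\|_{L^\infty}$ and $\|u_0\|_{H^2}$.

Now assume $T^*<\infty$. By \eqref{2.1} and \eqref{A4}, the pair $(\rho(t),u(t))$ is admissible for every $t<T^*$, and $\|u(t)\|_{H^2}\le C(1+\|\na\rho(t)\|_{L^\infty})$. Hence $\|\na\rho(t)\|_{L^\infty}\to\infty$ as $t\to T^*$. The transport equation then forces $\int_0^{T^*}\|\na u\|_{L^\infty}dt=\infty$.

Finally, suppose that $\|\na\rho\|_{L^r}\le K'$ on $[0,T^*)$ for some $r\in(2,4]$. For every $\tau>0$, \eqref{A4} gives
$$\|\na u\|_{L^\infty}\le\tau\|\na^2u\|_{L^r}+C_{\tau,r}\|\na u\|_{L^2}\le C\tau\bigl(\|\dot u\|_{H^1}+K'\|\na u\|_{L^\infty}\bigr)+C_{\tau,r}\|\na u\|_{L^2}.$$
Taking $\tau$ small and using \eqref{2.1}, we get $\na u\in L^2((0,T^*);L^\infty)$, which is a contradiction.
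\end{proof}

\section{The proof of Theorem \ref{thm1}}\label{sec5}

Take $\rho_1$ to be a maximum point of $|\mu-1|$ on a small closed interval centered at $1$, and let $\e=\mu(\rho_1)-1$. Then $\e\neq0$, $|\mu-1|\le|\e|$ between $1$ and $\rho_1$, and both $|\rho_1-1|$ and $|\e|$ are as small as we wish. The reflection $x_1\mapsto-x_1$ changes $\sigma$ into $-\sigma$. We may therefore assume that $\e\sigma<0$, and that $0<\gamma<1$.

The constants $\kappa$ and $\delta$ are those of Section \ref{sec3}. The remaining parameters are chosen in the order $\e,\alpha,R,t_1,w$. Here $\alpha$ is the amplitude of the velocity, and $w$ is the width of the initial transition layer.

\medskip
\noindent{\bf Step 1. The initial data.}
Let $H$ be smooth and nondecreasing, with $H=0$ on $(-\infty,-1]$ and $H=1$ on $[1,\infty)$. We set
$$\rho_0=1+(\rho_1-1)\chi_2(x)H(\xi(x)/w),\qquad m_0=\mu(\rho_0).$$
Then $|m_0-1|\le|\e|$, and $m_0=m_*$ on $B_1\cap\{|\xi|\ge w\}$. With $\beta(x_1)=-x_1\chi(|x_1|/8)$, define
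$$\bar v=\na^\perp\Bigl(\chi(x_2/8)\bigl(x_2\beta(x_1)-\tfrac\sigma2x_2^2\beta'(x_1)\bigr)\Bigr).$$
This field is smooth, has compact support, satisfies \eqref{1.2} with $\mu=1$, and equals $Mx$ in $B_4$. The Lax-Milgram theorem provides $z\in V$ such that
$$a_{m_0}(z,\phi)+\int(1-\chi_2)z\cdot\phi\,dx=-2\int(m_0-1)d(\bar v):\na\phi\,dx\quad\text{for all }\phi\in V .$$
By coercivity and \eqref{A2}, $\|z\|_{H^1}+\|\na z\|_{L^4}\le C|\e|$. We put
$$u_0=\alpha(\bar v+z).$$
Then $u_0$ solves \eqref{1.10} with $m=m_0$, $G=0$ and
$$f=\alpha\bigl(\dv S_1(\bar v)+(1-\chi_2)z\bigr).$$
This force vanishes in $B_1$. By Lemma \ref{lemA2}, $u_0$ lies in every $H^k$ and the datum is admissible. Also, uniformly in $w$,
$$A(\rho_0,u_0)+\|u_0\|_{H^1\cap W^{1,4}}\le C\alpha .$$
So \eqref{1.6} holds, with strict inequality, if $|\rho_1-1|$ and $\alpha$ are small.

By Lemma \ref{lem31}, $\La_1(u_0)=\alpha(1+O(\e))$ and $E_1(u_0)\le C\alpha|\e|$. Moreover $F_1=0$, and $\int_{B_r}|m_0-m_*|\le4|\e|wr$ for $r\le1$. Thus Proposition \ref{prop3} applies to $u_0$, with outer radius $1$ and $\la=w$. Fix an integer $k\ge1$ such that $\frac\alpha2\kappa^{-k\gamma/2}\ge\e^{-2}+1$, and put $R=\kappa^k$. For all $w\le\delta R$, part (i) of the proposition gives
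\begin{equation}\label{5.1}
0<\La_{\kappa^j}(u_0)\le\La_R(u_0)\quad(0\le j\le k),\qquad \La_R(u_0)\ge\e^{-2}+1 .
\end{equation}

To prove stability at the same time, we let $(\rho,u)$ be the strong solution for any admissible datum $(\tilde\rho_0,\tilde u_0)$ satisfying \eqref{1.5} and
\begin{equation}\label{5.2}
\begin{gathered}
\|\mu(\tilde\rho_0)-m_0\|_{L^\infty}\le\delta|\e|,\qquad A(\tilde\rho_0,\tilde u_0)\le A(\rho_0,u_0)+\alpha,\\
|\La_{\kappa^j}(\tilde u_0)-\La_{\kappa^j}(u_0)|\le\tfrac12\quad(0\le j\le k).
\end{gathered}
\end{equation}
These conditions hold in a neighborhood of $(\rho_0,u_0)$ in the norm of the theorem. By Proposition \ref{prop2}, if $\alpha$ is small, then for all $t<T^*$,
\begin{equation}\label{5.3}
\|u\|_{L^\infty}\le\tfrac14,\qquad \|u\|_{H^1\cap W^{1,4}}+\|\dot u\|_{L^2}+\|\rho\dot u\|_{L^2}\le1 .
\end{equation}

\medskip
\noindent{\bf Step 2. The strain rate at scale $R$ stays large.}
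Let $X_0(t)\in\p\Om$ be the trajectory issued from the origin, and set
$$U(t,y)=u(t,X_0(t)+y),\qquad m(t,y)=\mu\bigl(\rho(t,X_0(t)+y)\bigr).$$
For each $t$, $U(t)$ solves \eqref{1.10} with $G=0$, $\|f\|_{L^2}\le1$ and $\|m-1\|_{L^\infty}\le2|\e|$. By \eqref{5.3} we have $\|\p_tU\|_{L^2}\le2$. In view of \eqref{3.5} and \eqref{5.2}, there is $t_1\in(0,\frac12\delta^3R]$, independent of $w$, such that
$$|\La_{\kappa^j}(U(t))-\La_{\kappa^j}(u_0)|\le1\qquad\text{for }0\le j\le k,\quad t<\min(t_1,T^*).$$
At these times, \eqref{5.1} gives $\La_R(U)\ge\e^{-2}$ and $|\La_{\kappa^j}(U)|\le\La_R(U)+2$ for $j\le k$. Since $E_1(U)\le C$, iterating \eqref{3.6} yields
$$E_R(U)\le C\bigl(1+|\e|\La_R(U)\bigr)\le|\e|^{1/2}\La_R(U).$$
Also $F_R\le1\le\e^2\La_R(U)$. We have shown that
\begin{equation}\label{5.4}
U(t)\text{ satisfies \eqref{3.8} and }\La_R(U(t))\ge1\quad\text{for all }t<\min(t_1,T^*).
\end{equation}

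\medskip
\noindent{\bf Step 3. The transition layer collapses.}
Let $b=\frac1{16}(\delta^2R)^{\gamma/2}$, and define $\la$ by
$$\la'=-b\la^{1-\gamma/2},\qquad \la(0)=w .$$
This function decreases and reaches zero at the time
$$T_w=\frac{2w^{\gamma/2}}{b\gamma}.$$
We take $w<\frac14\delta^2R$ so small that $T_w\le\min(t_1,\eta)$, and we put $T_1=\min(T_w,T^*)$. We claim that for all $t<T_1$,
\begin{equation}\label{5.5}
|m(t,y)-m_*(y)|\le\delta|\e|\qquad\text{if }|y|\le R\text{ and }|\xi(y)|>\delta y_2+\la(t).
\end{equation}
To prove it we consider
$$D(t)=\sup_{\la(t)/\delta\le r\le R}\ \frac1{r^2}\int_{B_r}|m(t,y)-m_*(y)|\,dy ,$$
which is continuous on $[0,T_1)$. For $r\ge\la/\delta$, the part of $B_r$ where $|\xi|\le\delta y_2+\la$ has area at most $\delta r^2+2\la r\le3\delta r^2$. On that part $|m-m_*|\le3|\e|$. Therefore \eqref{5.5} at time $t$ implies $D(t)\le11\delta|\e|$. Since \eqref{5.5} holds at $t=0$, a continuity argument reduces the claim to the following statement:
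\begin{equation}\label{5.6}
\text{if }D\le20\delta|\e|\text{ on }[0,t],\text{ then \eqref{5.5} holds at time }t .
\end{equation}

We shall use two consequences of $\delta<1/(4+|\sigma|)$. First, the gradients of $\xi$ and of $\pm\xi-\delta y_2$ have length at most $1/\delta$. Second, for $y\in\overline\Om$,
\begin{equation}\label{5.7}
|\xi(y)|\ge\delta y_2\quad\Longrightarrow\quad \delta|\xi(y)|\le|y|\le\delta^{-2}|\xi(y)| .
\end{equation}

Let $y(s)$, $0\le s\le t$, be a trajectory in the moving frame, so that $y'=U(s,y)-U(s,0)$. By \eqref{5.3}, $|y'|\le\frac12$. Suppose that $|y(t)|\le R$ and that the function
$$\Psi(s)=\xi(y(s))-\delta y_2(s)-\la(s)$$
is positive at $s=t$. Then $|y(0)|<1$, and we show that $\xi(y(0))>w$.

If $|y(t)|\ge R/2$, then \eqref{5.7} gives
$$\xi(y(0))\ge\frac{\delta^2R}2-\frac{t_1}{2\delta}\ge\frac{\delta^2R}4>w .$$

If $|y(t)|<R/2$, then $|y(s)|\le R$ for all $s\le t$. Let $s$ be a zero of $\Psi$. At that time $\xi=\delta y_2+\la$, so \eqref{5.7} gives $\delta\la\le|y|\le\delta^{-2}\xi$. By \eqref{5.4} and the hypothesis of \eqref{5.6}, we may apply Proposition \ref{prop3}(ii) to $U(s)$. Together with \eqref{3.1}, it yields
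$$\Psi'(s)\le-\La(\xi+\delta y_2)+\tfrac12\delta^2\La|y|-\la'\le-\tfrac12\La\xi-\la',
\qquad \La\ge\frac14\Bigl(\frac{\delta^2R}\xi\Bigr)^{\gamma/2}.$$
Since $\xi\ge\la$, we obtain
$$\Psi'(s)\le-2b\,\xi^{1-\gamma/2}+b\la^{1-\gamma/2}<0 .$$
The $C^1$ function $\Psi$ thus has a negative derivative at each of its zeros. As $\Psi(t)>0$, we must have $\Psi(0)>0$, and hence $\xi(y(0))>w$.

In both cases $m_0(y(0))=1+\e$. The viscosity is constant along trajectories, so \eqref{5.2} gives $|m(t,y(t))-1-\e|\le\delta|\e|$. The region $-\xi>\delta y_2+\la$ is treated in the same way, with $\xi$ replaced by $-\xi$ in the definition of $\Psi$. This proves \eqref{5.6}, and therefore \eqref{5.5}.

\medskip
\noindent{\bf Step 4. Conclusion.}
We apply \eqref{5.5} at the two boundary points $y=(\pm2\la(t),0)$. The values of $m$ there differ by at least $|\e|/2$. Hence
$$\|\na\mu(\rho(t))\|_{L^\infty}\ge\frac{|\e|}{8\la(t)}\qquad\text{for }t<T_1 .$$
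The right side tends to infinity as $t\to T_w$, so there is no strong solution on $[0,T_w]$. Thus $T^*\le T_w\le\eta$. Theorem \ref{thm4} gives \eqref{1.7}, and \eqref{5.3} gives the bound on $u$. Theorem \ref{thm1} is proved.

For the data of Step 1, $\|\na m_0\|_{L^\infty}$ is comparable to $1/w$ as $w\to0$, with constants that depend on $\rho_1$. Since $b$ and $\gamma$ do not depend on $w$, the formula for $T_w$ also proves Remark \ref{rmk3}. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec6}

Write $A=A(\rho_0,u_0)$ and $g=\|\na u\|_{L^2}+\|\dot u\|_{H^1}$. By \eqref{2.1}, $\int_0^tg\,ds\le CA\sqrt t$ for $t<T^*$. If $\mu(\rho_0)\equiv1$, then \eqref{A4} gives $\|\na u\|_{L^\infty}\le Cg$, and Theorem \ref{thm4} shows that $T^*=\infty$.

Otherwise let $p=c_0/\bar\e\ge4$, and put
$$Y(t)=\bigl(1+\|\na\mu(\rho_0)\|_{L^\infty}\bigr)\exp\int_0^t\|\na u\|_{L^\infty}\,ds .$$
Then $\|\na\mu(\rho(t))\|_{L^\infty}\le Y(t)$. Lemma \ref{lemA2} gives $\|\na u\|_{L^p}\le Cpg$ and $\|\na^2u\|_{L^4}\le CYg$. For every $\ell>0$, Morrey's inequality implies
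$$\|\na u\|_{L^\infty}\le C\bigl(\ell^{-2/p}\|\na u\|_{L^p}+\ell^{1/2}\|\na^2u\|_{L^4}\bigr),$$
with $C$ independent of $p$. Choosing $\ell=Y^{-2}$, we get $Y'\le CpY^{1+4/p}g$. Integration gives
$$Y(t)^{-4/p}\ge Y(0)^{-4/p}-CA\sqrt t .$$
If $T^*<\infty$, then $Y(t)\to\infty$ as $t\to T^*$, by Theorem \ref{thm4}. Hence $CA\sqrt{T^*}\ge Y(0)^{-4\bar\e/c_0}$, which is \eqref{1.8}. \qed

\appendix
\section{The Stokes system with an oblique slip condition}

By \emph{reflection} we mean the extension to $\R^2$ that is even in $x_2$ for scalars, for first components of vectors and for diagonal entries of matrices, and odd for the remaining components. A solution of \eqref{1.10} then satisfies
\begin{equation}\label{A0}
\PP\dv(S-G)=\PP f\quad\text{in }\R^2 ,
\end{equation}
where $S$ is the reflection of $S_m(v)$. Let $\dot V$ be the completion of $V$ for the norm $\|\na v\|_{L^2}$. Its elements are defined up to a constant horizontal vector.

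\begin{lem}\label{lemA1}
Let $2\le p<\infty$ and $G\in L^2\cap L^p$. The unique $v\in\dot V$ such that $a_1(v,\phi)=\int G:\na\phi\,dx$ for all $\phi\in V$ satisfies
\begin{equation}\label{A1}
\|\na v\|_{L^p}\le C_0\,p\,\|G\|_{L^p},
\end{equation}
where $C_0$ depends only on $|\sigma|$.
\end{lem}

\begin{proof}
Existence and uniqueness follow from the Lax-Milgram theorem. By density we may assume that $G\in C_c^\infty(\Om)$. The solution $v^0$ for $\sigma=0$ is given after reflection by $\na v^0=\na\Delta^{-1}\PP\dv G$. It satisfies \eqref{A1} by the Calder\'on-Zygmund theorem. We look for $v$ in the form
$$v=v^0+v^1,\qquad v^1=\na^\perp\bigl(x_2e^{-x_2|\p_1|}g\bigr),$$
whose stream function is biharmonic and vanishes on the wall. Let $g_0$ be the trace of $v_1^0$, and use the Fourier transform in $x_1$. The condition $\p_2v_1+\sigma\p_1v_1=0$ becomes
$$\hat g(k)=\frac{i\sigma k}{2|k|-i\sigma k}\,\hat g_0(k).$$
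This multiplier is constant on each half line. The fundamental solution of $(\p_2^2-k^2)^2$ is $(1+|kx_2|)e^{-|kx_2|}/(4|k|^3)$. Therefore, for $\pm k>0$,
$$\widehat{\na v^1}(k,x_2)=\int_0^\infty|k|\,Q_\pm(|k|x_2,|k|y_2)\,e^{-|k|(x_2+y_2)}\hat G(k,y_2)\,dy_2 ,$$
where $Q_\pm$ are tensor-valued polynomials whose coefficients depend only on $\sigma$. Inverting the Fourier transform, we find
$$|\na v^1(x)|\le C\int_\Om\frac{|G(y)|\,dy}{|x_1-y_1|^2+(x_2+y_2)^2}.$$
Young's inequality in $x_1$ reduces the $L^p$ estimate to the operator with kernel $(x_2+y_2)^{-1}$ on the half line. By Hilbert's inequality its norm is $\pi/\sin(\pi/p)\le Cp$.
\end{proof}

\begin{lem}\label{lemA2}
Let $c_0=1/(4C_0)$ and $\|m-1\|_{L^\infty}\le c_0/4$. Let $v$ solve \eqref{1.10} with $f\in L^2$ and $G\in L^2\cap L^4$. Then
\begin{equation}\label{A2}
\|\na v\|_{L^4}\le C\bigl(\|\na v\|_{L^2}+\|f\|_{L^2}+\|G\|_{L^2\cap L^4}\bigr).
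\end{equation}
Assume in addition that $G=0$. If $p\ge4$, $p\|m-1\|_{L^\infty}\le c_0$ and $f\in L^4$, then
\begin{equation}\label{A3}
\|\na v\|_{L^p}\le Cp\bigl(\|\na v\|_{L^2}+\|f\|_{L^4}\bigr).
\end{equation}
If $m$ is Lipschitz, $2\le q\le4$ and $f\in L^q$, then $m\p_2v_1+\sigma\p_1v_1=0$ on $\p\Om$, and
\begin{equation}\label{A4}
\|\na^2v\|_{L^q}\le C\bigl(\|f\|_{L^q}+\bigl\||\na m|\,|\na v|\bigr\|_{L^q}\bigr).
\end{equation}
If $m\in W^{k+1,\infty}$ and $f\in H^k$, then $v\in H^{k+2}$.
\end{lem}

\begin{proof}
Suppose first that $f=0$ and $p\|m-1\|_{L^\infty}\le c_0$. We move $2(m-1)d(v)$ to the right side and apply Lemma \ref{lemA1}. The resulting Neumann series converges in $L^2\cap L^p$, and it gives
\begin{equation}\label{A5}
\|\na v\|_{L^p}\le2C_0\,p\,\|G\|_{L^p}.
\end{equation}
For general $f$, put $G_f=\na\Delta^{-1}\PP f$ after reflection. Then $-\int f\cdot\phi=\int G_f:\na\phi$ for $\phi\in V$. By \eqref{A0},
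$$\|G_f\|_{L^2}\le C\bigl(\|\na v\|_{L^2}+\|G\|_{L^2}\bigr),\qquad \|\na G_f\|_{L^q}\le C\|f\|_{L^q}\quad(q=2,4).$$
Now \eqref{A2} and \eqref{A3} follow from \eqref{A5} and the Sobolev embedding.

For \eqref{A4}, we apply \eqref{A5} to tangential difference quotients. This shows that $\p_1v$ solves the same problem with zero force and with datum $f\otimes e_1-2\p_1m\,d(v)$. Hence $\|\na\p_1v\|_{L^q}$ is bounded by the right side of \eqref{A4}. The same is then true of $\p_1S$, and of the tangential derivative of the pressure,
$$\p_1P=\Delta^{-1}\dv\dv\p_1S-\p_1\Delta^{-1}\dv f .$$
The two remaining second derivatives are recovered from $\p_2^2v_2=-\p_1\p_2v_1$ and
$$\p_2\bigl(m(\p_2v_1+\p_1v_2)+\sigma\p_1v_1\bigr)=f_1+\p_1P-\p_1S_{11}\quad\text{in }\Om .$$
The boundary condition follows from \eqref{1.10} by an integration by parts. Repeating the argument for higher derivatives gives the last assertion.
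\end{proof}

\begin{lem}\label{lemA3}
Let $h\in H^1(B_r)$ be solenoidal, with $h_2=0$ on the flat part of the boundary. Assume that $a_1(h,\phi)=0$ for all $\phi\in V$ supported in $\{|x|<r\}$. Then $h$ is smooth in $\overline{B_{r/2}}$, satisfies \eqref{1.2} with $\mu=1$ there, and
$$\|\na^2h\|_{L^\infty(B_{r/2})}\le Cr^{-2}\|\na h\|_{L^2(B_r)} .$$
\end{lem}

\begin{proof}
This is the standard boundary regularity for a coercive form with constant coefficients. Scale to $r=1$. After subtracting a constant horizontal vector, we can write $h=\na^\perp\psi$, where $\psi=0$ on the wall and $\|\psi\|_{H^2(B_1)}\le C\|\na h\|_{L^2(B_1)}$. For a cutoff function $\zeta$, testing with $\na^\perp(\zeta^4\psi)$ gives the Caccioppoli inequality
$$\|\zeta^2\na^2\psi\|_{L^2}\le C(\zeta)\|\psi\|_{H^1(\operatorname{supp}\zeta)}.$$
Applied repeatedly to tangential difference quotients, it bounds every $\p_1^k\psi$ in $H^2(B_{3/4})$. The equation $\Delta^2\psi=0$ then controls the normal derivatives. The boundary condition follows by an integration by parts.
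\end{proof}

\end{document}
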